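\documentclass[letterpaper,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\La}{\Lambda}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\dist}{dist}

\title{Short Proofs for Approximate Subgroups of Soluble Lie Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Machado's theorem that an approximate subgroup of a soluble real linear group lies at bounded distance from a closed connected subgroup. We also give a short, independent proof of his extension of Meyer's theorem to soluble Lie groups.
\end{abstract}

\maketitle

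\section{Introduction}

The notion of approximate subgroup, due to Terence Tao \cite{Tao}, describes sets that are closed under multiplication up to a finite error. The structure of the finite ones is known from the work of Ehud Hrushovski \cite{Hru} and of Emmanuel Breuillard, Ben Green and Tao \cite{BGT}. For infinite ones there are two classical results in the abelian case. Jean-Pierre Schreiber \cite{Sch} showed that an approximate subgroup of $\R^n$ is at bounded distance from a subspace, and Yves Meyer \cite{Mey} showed that the discrete co-compact ones come from lattices in larger groups. Simon Machado \cite{Mac} extended both results to soluble groups. The purpose of this article is to prove his two theorems more simply.

\medbreak

An \emph{approximate subgroup} of a group $G$ is a subset $\La$ such that $e\in\La=\La^{-1}$ and $\La^2\subset F\La$ for some finite $F\subset G$. Here $\La^k$ is the set of products of $k$ elements of $\La$, and $\La^\infty$ will denote the group that $\La$ generates. Two subsets are \emph{commensurable} if each is covered by finitely many left translates of the other.

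When $G$ is locally compact, we write $X\preceq Y$ if $X\subset KY$ for some compact set $K$. This relation is transitive, and $K$ can be taken inside any closed subgroup containing $X$ and $Y$. If $X\preceq Y$ and $Y\preceq X$, we write $X\sim Y$ and call $X$ and $Y$ \emph{compactly commensurable}. \emph{Bounded} means relatively compact. For matrix groups, topological terms refer to the Euclidean topology unless they carry the prefix ``Zariski''.

A \emph{uniform approximate lattice} in $G$ is an approximate subgroup $\La\sim G$ that is discrete, in the sense that it has finitely many points in each compact set. A \emph{cut-and-project scheme} over $G$ consists of a locally compact group $H$ and a uniform lattice in $G\times H$ that projects injectively to $G$ and densely to $H$. Take a bounded symmetric identity neighbourhood $U\subset H$ and project to $G$ the lattice points lying in $G\times U$. An approximate subgroup commensurable to a set of this form is a \emph{Meyer subset}. These non-commutative notions come from the work of Michael Bj\"orklund and Tobias Hartnick \cite{BH}.

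The main result is the following.

\begin{theorem}[Machado]\label{main}
Suppose that $\La$ is an approximate subgroup of $\GL_n(\R)$ and that $\La^\infty$ is soluble. Then there is an approximate subgroup commensurable to $\La$ whose Zariski closure is a soluble group $G$, and $\La$ is compactly commensurable to a closed connected normal subgroup $H$ of $G$.
\end{theorem}

One word differs in substance from Theorem~1 of the September 2019 version of \cite{Mac}, which is the version we refer to throughout. There $H$ is said to be \emph{Zariski}-closed. That assertion is false even for cyclic groups (Remark~\ref{counterexample}), and the applications in \cite{Mac} use only a closed connected normal subgroup, as provided by Proposition~\ref{algebraic} below. For genuine subgroups the result goes back to David Fried and William Goldman \cite{FG}. We know of no earlier proof of the general case other than Machado's; the later variation in \cite{MacDef} takes it as an input.

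\begin{theorem}[Machado]\label{meyer}
Every uniform approximate lattice in a soluble locally compact group, and in particular in a connected soluble Lie group, is a Meyer subset.
\end{theorem}

In \cite{Mac} the connected Lie case is deduced from Theorem~\ref{main} by way of polycyclic groups and Auslander's embedding theorem. Machado later gave a second proof, valid for amenable groups \cite{MacClosed}. It rests on an argument of Tom Sanders \cite{San}, in the form given to it by Jean-Cyrille Massicot and Frank Wagner \cite{MW}.

\medbreak

Let us describe the two proofs and what they owe to earlier ones.

For Theorem~\ref{main} we keep Machado's guiding idea, an analogue of a theorem of Schur: an approximate subgroup with bounded commutators stays near the centre, where Schreiber's theorem applies. We make two changes. First, we apply this idea to the \emph{last} term of the derived series of $\La^\infty$ that meets $\La^2$ in an unbounded set. Either this finishes the proof, or it produces a vector subgroup which is easily seen to be normal and can be factored out. The co-compactness theorem for Zariski-dense subgroups of nilpotent groups and the induction along the upper central series, both used in \cite{Mac}, are then unnecessary. Second, we reach the centre in a single step, by letting a matrix group act by conjugation on its own linear span. This replaces the two-stage analysis in \cite{Mac} of the adjoint action and of commutator maps. Only three textbook facts on algebraic groups are used without proof.

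For Theorem~\ref{meyer} we follow \cite{MacClosed} in using an invariant measure $m$ together with Sanders' idea of nearly minimising $m(A\La)$. We minimise over all sets $A$ of positive measure, which avoids the density thresholds of \cite{San,MW}, and we choose the near-minimisers to be nested. They then give a limit point in a metric space, and the locally compact group we need is a group of isometries of its orbit closure. There is no need to construct a chain of approximate subgroups and a group topology from it.

\section{Two Lemmas on Commensurability}

Both lemmas are known, and we include their proofs. Note that $\La^2\subset F\La$ implies $\La^k\subset F^{k-1}\La$, so all powers of an approximate subgroup are commensurable.

\begin{lemma}\label{intersection}
Let $\La$ be an approximate subgroup and $\Delta$ a subgroup of some group.
\begin{enumerate}
\item Each set $\La^k\cap\Delta$ is covered by finitely many left translates of $\La^2\cap\Delta$. In particular, $\La^2\cap\Delta$ is an approximate subgroup.
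\item If $\La$ meets only finitely many left cosets of $\Delta$, then $\La^2\cap\Delta$ is commensurable to $\La$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $x,y\in a\La\cap b\Delta$, then $x^{-1}y\in\La^2\cap\Delta$. So a set of the form $a\La\cap b\Delta$ lies in one left translate of $\La^2\cap\Delta$. Finitely many sets of this form cover $\La^k\cap\Delta$ in case (1), and $\La$ in case (2).
\end{proof}

By a \emph{real algebraic group} we mean a Zariski-closed subgroup of some $\GL_n(\R)$. The next lemma is a form of a result of Bj\"orklund, Hartnick and Thierry Stulemeijer \cite{BHS}. It supplies the group $G$ of Theorem~\ref{main}.

\begin{lemma}\label{closure}
For every approximate subgroup $\La\subset\GL_n(\R)$ there is a Zariski-connected real algebraic group $G$ such that $\La^2\cap G$ is commensurable to $\La$ and Zariski-dense in $G$.
\end{lemma}

\begin{proof}
Let $Y$ be the Zariski closure of $\La$, let $d=\dim Y$, and let $X$ be an irreducible component of $Y$ of dimension $d$. Take $F$ finite with $\La^2\subset F\La$. For $\lambda\in\La$ we have $\lambda X\subset FY$, so $\lambda X$ is one of the finitely many irreducible components of $FY$. Hence $\La$ meets finitely many left cosets of the algebraic group $\{g: gX=X\}$, and so of its Zariski identity component $G$. By Lemma~\ref{intersection}, $\La^2\cap G$ is commensurable to $\La$, so its Zariski closure has dimension $d$. But $G$ is irreducible, and $\dim G\le d$ because $Gx\subset X$ for $x\in X$. That closure is therefore $G$.
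\end{proof}

\section{Approximate subgroups of soluble matrix groups}

We begin with vector spaces. The following is Schreiber's theorem \cite[Proposition 2]{Sch}, in the form used in \cite{Mac}. Another proof is due to Alexander Fish \cite{Fish}.

\begin{lemma}\label{vector}
Let $Y$ be a non-empty subset of a finite-dimensional Euclidean space $V$ with $Y=-Y$ and $Y+Y\preceq Y$. Then $Y\sim W$ for some subspace $W$.
\end{lemma}

\begin{proof}
Let $W$ be a subspace of least dimension with $Y\preceq W$. Orthogonal projection to $W$ moves the points of $Y$ a bounded distance and preserves the hypotheses, so we may assume $W=V$. Choose $C$ with $\dist(y+y',Y)\le C$ for all $y,y'\in Y$.

Suppose that $V\not\preceq Y$, and take $x_j\in V$ with $\dist(x_j,Y)\to\infty$. Write $x_j=y_j+u_j$ with $y_j\in Y$ and $|u_j|\le\dist(x_j,Y)+1$. Passing to a subsequence, we may assume that $u_j/|u_j|$ tends to a unit vector $u$. For every $y\in Y$,
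\[
|u_j-y|=|x_j-(y_j+y)|\ge\dist(x_j,Y)-C\ge|u_j|-C-1 .
\]
As $|u_j|-|u_j-y|\to\langle u,y\rangle$, we get $\langle u,y\rangle\le C+1$. Since $Y=-Y$, it follows that $Y\preceq u^\perp$, contrary to the choice of $W$.
\end{proof}

We shall use three standard facts about a real algebraic group $G$. A \emph{morphism} is a homomorphism $\rho:G\to\GL_m(\R)$ such that the entries of $\rho(g)$ are polynomials in the entries of $g$ and $g^{-1}$.
\begin{enumerate}
\item[(A)] The group $G$ is a Lie group with finitely many components. If $\rho$ is a morphism and $G'$ is the Zariski closure of $\rho(G)$, then $\dim G'=\dim G-\dim\ker\rho$ and the map $\rho:G\to G'$ is open \cite[\S\S3.1--3.2]{PR}.
\item[(B)] Every Zariski-closed normal subgroup of $G$ is the kernel of a morphism (Chevalley, \cite[Theorem 5.6]{Bor}).
\item[(C)] If $G$ is soluble and Zariski-connected, then the Zariski closure of $[G,G]$ is unipotent (Lie--Kolchin, \cite[\S10]{Bor}). A commutative unipotent real algebraic group is isomorphic, as an algebraic group, to a vector space by means of the logarithm.
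\end{enumerate}
By (A), $\rho(G)$ is closed and each of its compact subsets lies in the image of a compact subset of $G$. Thus, for $X,Y\subset G$,
\begin{equation}\label{lift}
\rho(X)\preceq\rho(Y)\quad\Longrightarrow\quad X\preceq Y\ker\rho .
\end{equation}

Here is the analogue of Schur's theorem. It needs no solubility assumption.

\begin{lemma}\label{schur}
Let $\Delta$ be a subgroup of $\GL_n(\R)$, let $D$ be its Zariski closure, and let $Z$ be the centre of $D$. Let $\Xi\subset\Delta$ be an approximate subgroup such that $\{\xi\delta\xi^{-1}:\xi\in\Xi\}$ is bounded for each $\delta\in\Delta$. Then $\Xi\sim W$ for some closed connected subgroup $W$ of $Z$.
\end{lemma}

\begin{proof}
Let $E$ be the linear span of $\Delta$ in the space of $n\times n$ matrices. Linear subspaces are Zariski-closed, so $E$ is also the span of $D$. Conjugation therefore defines a morphism $\rho:D\to\GL(E)$ with kernel $Z$. As $E$ has a basis contained in $\Delta$, the set $\rho(\Xi)$ is bounded in $\End(E)$. Being symmetric, it is bounded in $\GL(E)$. So $\Xi\preceq Z$ by \eqref{lift}.

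The abelian Lie group $Z$ has finitely many components, so it has a closed co-compact subgroup $V\simeq\R^d$. Choose a symmetric compact set $K\subset D$ with $\Xi\subset KV$, and put $Y=V\cap K\Xi$. Then $\Xi\subset KY$, so $Y\sim\Xi$. If $y=k\xi\in Y$ with $k\in K$ and $\xi\in\Xi$, then $k$ and $\xi$ commute because $y$ is central. Hence $y^{-1}=k^{-1}\xi^{-1}\in Y$. Centrality also gives
\[
Y^2\subset K\Xi Y=KY\Xi\subset K^2\Xi^2\preceq\Xi\preceq Y .
\]
Now apply Lemma~\ref{vector} to $Y\subset V$.
\end{proof}

\begin{proposition}\label{algebraic}
Let $G$ be a Zariski-connected soluble real algebraic group. If an approximate subgroup $\La\subset G$ generates a Zariski-dense subgroup, then $\La\sim H$ for some closed connected normal subgroup $H$ of $G$.
\end{proposition}

\begin{proof}
We argue by induction on $\dim G$. If $\La$ is bounded, as it is when $\dim G=0$, take $H=\{e\}$. Otherwise, let $\Delta$ be the last term of the derived series of $\La^\infty$ for which
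\[
\Xi:=\La^2\cap\Delta
\]
is unbounded. If $\delta\in\La^k\cap\Delta$, then the commutators $\xi\delta\xi^{-1}\delta^{-1}$ with $\xi\in\Xi$ lie in $\La^{2k+4}\cap[\Delta,\Delta]$. This set is bounded, by Lemma~\ref{intersection} and the choice of $\Delta$. So Lemma~\ref{schur} gives a closed connected subgroup $W\sim\Xi$ of the centre $Z$ of the Zariski closure of $\Delta$. If $\Delta=\La^\infty$, then $W$ is central in $G$ and $W\sim\La^2\sim\La$, so we are done.

In the remaining case $\Delta\subset[G,G]$. By (C), $Z$ is a vector space. Hence $W$ is a subspace, and in particular is Zariski-closed. It is non-zero because $\Xi$ is unbounded. Each $\lambda\in\La$ normalises $\Delta$, and therefore $Z$, and Lemma~\ref{intersection} gives
\[
\lambda W\lambda^{-1}\preceq\lambda\Xi\lambda^{-1}\subset\La^4\cap\Delta\preceq\Xi\preceq W .
\]
A subspace that stays within bounded distance of $W$ is contained in $W$. So $\La$ normalises $W$, and by Zariski density so does $G$.

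By (B) there is a morphism $\rho$ of $G$ with kernel $W$. The Zariski closure $G'$ of $\rho(G)$ is soluble, Zariski-connected and of smaller dimension than $G$, and $\rho(\La)$ generates a Zariski-dense subgroup of it. By induction, $\rho(\La)\sim H'$ for a closed connected normal subgroup $H'$ of $G'$. Put $H=\rho^{-1}(H')$, a closed normal subgroup of $G$. As $\rho:G\to G'$ is open and $H'$ is connected, we have $H'\subset\rho(G)$ and $H/W\simeq H'$ as topological groups. So $H$ is connected. Finally, \eqref{lift} and $W\preceq\La^2$ give
\[
\La\preceq H\preceq\La W=W\La\preceq\La^3\preceq\La . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $G$ from Lemma~\ref{closure}. It lies in the Zariski closure of the soluble group $\La^\infty$, so it is soluble. Apply Proposition~\ref{algebraic} to $\La^2\cap G$.
\end{proof}

\begin{remark}\label{counterexample}
If $G$ is unipotent then $H$ is Zariski-closed, as all closed connected subgroups of $G$ are. In general this cannot be arranged. Let $\La=\{\operatorname{diag}(2^j,3^j):j\in\Z\}$ and let $T$ be the diagonal subgroup of $\GL_2(\R)$. Suppose that $H\sim\La$ is a Zariski-closed subgroup lying in the Zariski closure of a set commensurable to $\La$. Then $H$ meets finitely many cosets of $T$, so $H\cap T\sim\La$. Since $\La$ is not co-compact in $T$, the algebraic subgroup $H\cap T$ is proper. It therefore lies in the kernel of a character $\operatorname{diag}(x,y)\mapsto x^ay^b$ with $(a,b)\in\Z^2\setminus\{0\}$. This character must be bounded on $\La$, which is impossible because $2^a3^b\neq1$.
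\end{remark}

\section{Meyer's theorem for soluble groups}

This section is independent of the previous two. We use only von Neumann's theorem that every soluble group $\Gamma$ has a right-invariant mean \cite[\S1.2]{Gre}. This is a positive linear form on $\ell^\infty(\Gamma)$ that sends $1$ to $1$ and is invariant under right translations.

Fix an approximate subgroup $\La$ such that $\Gamma=\La^\infty$ is soluble. Let $\mathcal R$ be the ring of subsets of $\Gamma$ that are covered by finitely many left translates of $\La$. We first need a measure on $\mathcal R$; a more general existence result is in \cite{MacClosed}.

\begin{lemma}\label{measure}
There is a finitely additive left-invariant measure $m:\mathcal R\to[0,\infty)$ with $m(\La)>0$.
\end{lemma}

\begin{proof}
Let $P\subset\Gamma$ be maximal such that the sets $p\La$, $p\in P$, are pairwise disjoint. For every $g\in\Gamma$, disjointness gives $|g\La\cap P|\le1$ and maximality gives $|g\La^2\cap P|\ge1$. So for $X\in\mathcal R$ the function $g\mapsto|gX\cap P|$ is bounded. Let $m(X)$ be its mean. Then $m$ is finitely additive and left-invariant, and $m(\La^2)\ge1$ forces $m(\La)>0$.
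\end{proof}

In the language of \cite{Mac,MacClosed}, the next statement says that $\La^4$ has a good model.

\begin{proposition}\label{model}
There are a locally compact group $H$, a homomorphism $f:\Gamma\to H$ with dense image and a bounded symmetric open identity neighbourhood $U\subset H$ such that $f(\La)$ is bounded and $f^{-1}(U)\subset\La^4$.
\end{proposition}

\begin{proof}
Put $A_0=\La$. For $j\ge1$, consider the infimum of $m(A\La)$ over all $A\subset A_{j-1}$ with $m(A)>0$, and let $A_j$ be such a set for which $m(A_j\La)$ is within $1/j$ of the infimum. Set $B_j=A_j\La$ and $d(X,Y)=m(X\mathbin{\triangle}Y)$. Then
\begin{equation}\label{minimal}
d(B_j,C\La)\le1/j\qquad\text{whenever }C\subset A_j\text{ and }m(C)>0 .
\end{equation}
The group $\Gamma$ acts by isometries on the Hausdorff completion of $(\mathcal R,d)$. By \eqref{minimal} with $C=A_k$, $k\ge j$, the sequence $(B_j)$ converges there to a point $x$ with $d(B_j,x)\le1/j$. Let $M$ be the closure of $\Gamma x$.

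We claim that $\La x$ is totally bounded. Fix $j$. The sets $\lambda A_j$ with $\lambda\in\La$ lie in $\La^2$ and have the same positive measure. So there is a finite set $F\subset\La$ that is maximal subject to the sets $aA_j$, $a\in F$, having pairwise null intersections. Given $\lambda\in\La$, there is thus $a\in F$ such that $C=\lambda A_j\cap aA_j$ has positive measure. By \eqref{minimal} applied to $\lambda^{-1}C$ and $a^{-1}C$, the set $C\La$ is within $1/j$ of both $\lambda B_j$ and $aB_j$. Hence $d(\lambda x,ax)\le4/j$, and the claim follows.

For $\gamma\in\Gamma$, finitely many translates of $\La x$ cover $\La\gamma x$. By approximation, $\La y$ is totally bounded, and so relatively compact, for every $y\in M$. Give $\Isom(M)$ the topology of pointwise convergence, which makes it a Hausdorff topological group. Let $f:\Gamma\to\Isom(M)$ be the action and let $H$ be the closure of $f(\Gamma)$. By Tychonoff's theorem, the set of pairs $(f(\lambda),f(\lambda)^{-1})$ with $\lambda\in\La$ has compact closure in $M^M\times M^M$. This closure consists of pairs of mutually inverse isometries, so $f(\La)$ is relatively compact in $H$.

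Let $U=\{h\in H: d(hx,x)<2m(\La)\}$, a symmetric open identity neighbourhood. If $\gamma\notin\La^4$, then $\gamma B_j$ and $B_j$ are disjoint, so $d(\gamma B_j,B_j)=2m(B_j)\ge2m(\La)$ for all $j$. Therefore $f^{-1}(U)\subset\La^4$. As $f(\Gamma)$ is dense, $U$ lies in the compact closure of $f(\La^4)$, and $H$ is locally compact.
\end{proof}

It remains to pass from the model to a cut-and-project scheme, which we do as in \cite{Mac,MacClosed}.

\begin{proof}[Proof of Theorem \ref{meyer}]
Let $\La$ be a uniform approximate lattice in a soluble locally compact group $G$, and write $G=K\La$ with $K$ compact. Take $H$, $f$ and $U$ from Proposition~\ref{model}. The graph $\Gamma_f\subset G\times H$ of $f$ projects injectively to $G$ and densely to $H$.

If $V$ is a compact identity neighbourhood in $G$, then $\La^4\cap V$ is finite, and hence so is $\Gamma_f\cap(V\times U)$. Thus $\Gamma_f$ is discrete. Given $(g,h)\in G\times H$, choose $\gamma\in\Gamma$ with $hf(\gamma)^{-1}\in U$, and then $\lambda\in\La$ with $g\gamma^{-1}\in K\lambda$. We get
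\[
(g,h)\in\bigl(K\times Uf(\La)\bigr)\cdot\bigl(\lambda\gamma,f(\lambda\gamma)\bigr),
\]
so $\Gamma_f$ is a uniform lattice.

The projection of $\Gamma_f\cap(G\times U)$ to $G$ is $f^{-1}(U)\subset\La^4$. The open sets $f(\gamma)U$ cover $H$, so finitely many of them cover $f(\La)$. Hence finitely many left translates of $f^{-1}(U)$ cover $\La$, and the two sets are commensurable.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BH}
Michael Bj\"orklund and Tobias Hartnick.
Approximate lattices.
{\em Duke Math. J.}, 167(15):2903--2964, 2018.

\bibitem{BHS}
Michael Bj\"orklund, Tobias Hartnick, and Thierry Stulemeijer.
Borel density for approximate lattices.
{\em Forum Math. Sigma}, 7:e40, 2019.

\bibitem{Bor}
Armand Borel.
{\em Linear algebraic groups}. Second edition, Springer, 1991.

\bibitem{BGT}
Emmanuel Breuillard, Ben Green, and Terence Tao.
The structure of approximate groups.
{\em Publ. Math. Inst. Hautes \'Etudes Sci.}, 116:115--221, 2012.

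\bibitem{Fish}
Alexander Fish.
Extensions of Schreiber's theorem on discrete approximate subgroups in $\R^d$.
arXiv:1901.08055, 2019.

\bibitem{FG}
David Fried and William M. Goldman.
Three-dimensional affine crystallographic groups.
{\em Adv. in Math.}, 47(1):1--49, 1983.

\bibitem{Gre}
Frederick P. Greenleaf.
{\em Invariant means on topological groups and their applications}. Van Nostrand, 1969.

\bibitem{Hru}
Ehud Hrushovski.
Stable group theory and approximate subgroups.
{\em J. Amer. Math. Soc.}, 25(1):189--243, 2012.

\bibitem{Mac}
Simon Machado.
Infinite approximate subgroups of soluble Lie groups.
arXiv:1909.12151, September 2019. Journal version: {\em Math. Ann.}, 382, 2022.

\bibitem{MacDef}
Simon Machado.
The definitions of approximate lattices.
arXiv:2310.10256, 2023.

\bibitem{MacClosed}
Simon Machado.
Closed approximate subgroups: compactness, amenability and approximate lattices.
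{\em Forum Math. Sigma}, 13, 2025. arXiv:2011.01829.

\bibitem{MW}
Jean-Cyrille Massicot and Frank O. Wagner.
Approximate subgroups.
{\em J. \'Ec. polytech. Math.}, 2:55--64, 2015.

\bibitem{Mey}
Yves Meyer.
{\em Algebraic numbers and harmonic analysis}. North-Holland, 1972.

\bibitem{PR}
Vladimir Platonov and Andrei Rapinchuk.
{\em Algebraic groups and number theory}. Academic Press, 1994.

\bibitem{San}
Tom Sanders.
On a nonabelian Balog--Szemer\'edi-type lemma.
{\em J. Aust. Math. Soc.}, 89(1):127--132, 2010.

\bibitem{Sch}
Jean-Pierre Schreiber.
Approximations diophantiennes et probl\`emes additifs dans les groupes ab\'eliens localement compacts.
{\em Bull. Soc. Math. France}, 101:297--332, 1973.

\bibitem{Tao}
Terence Tao.
Product set estimates for non-commutative groups.
{\em Combinatorica}, 28(5):547--594, 2008.

\end{thebibliography}

\end{document}
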